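\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Spectral gaps and degenerate chains]
{Spectral gaps and degenerate chains for free-by-cyclic groups and Artin groups}
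\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stable commutator length has a spectral gap on every finitely generated
free-by-cyclic group, on the mapping torus of every automorphism of a torsion-free hyperbolic group,
and on every two-dimensional Artin group of hyperbolic type.
The gap holds for integral chains, and we also determine which of them have stable commutator length zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gaps and degenerate chains}

A group has a \emph{spectral gap} if its stable commutator length ($\scl$) takes no value in some
interval $(0,\eps)$.
Duncan--Howie \cite{DH91} established a gap for free groups, and Calegari \cite{Cal08} for
closed hyperbolic manifolds.
Gaps were then found for hyperbolic groups by Calegari--Fujiwara \cite{CF10}, for mapping class groups
by Bestvina--Bromberg--Fujiwara \cite{BBF16}, for right-angled Artin groups and their subgroups by
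Heuer \cite{Heu19}, and for $3$-manifold groups by Chen--Heuer \cite{CH19}.
For hyperbolic groups and right-angled Artin groups, Chen--Heuer \cite{CH20} extended the gap
from elements to integral chains, that is, to finite formal sums of elements with integer coefficients.

This raises the problem of whether free-by-cyclic groups, the algebraic counterparts of fibered
$3$-manifold groups, have a gap, and the same problem for Artin groups that are not right-angled.
A gap is known among the loxodromic elements of any acylindrical action on a hyperbolic space
\cite{BBF16,KTT26}, and among the hyperbolic elements of many actions on trees \cite{CFL16,CH19}.
These results do not cover the elements with a fixed point, and to our knowledge the problem has
remained open for both classes.

The elements with a fixed point also behave differently.
In a hyperbolic group, $\scl(g)=0$ only if $g$ is \emph{achiral}, meaning that a positive power of $g$
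is conjugate to its inverse \cite{CF10}.
This fails in free-by-cyclic groups (Example~\ref{eg:chiral}), and we replace achirality by the following notion.
A chain in a group $G$ is \emph{degenerate} if it is a real linear combination of chains of the forms
\begin{equation}\label{eq:relations}
hgh^{-1}-g\quad(g,h\in G),\qquad\qquad gh-g-h\quad(g,h\in G,\ gh=hg).
\end{equation}
Achiral elements are degenerate, and degenerate chains have $\scl$ zero.

\subsection{Main results}

As usual, $\scl$ is infinite on chains that are nonzero in real homology.
An element is a special case of an integral chain.

\subsubsection{Mapping tori}

Our first theorem settles the problem for free-by-cyclic groups.

\begin{athm}[Theorems \ref{thm:torus} and \ref{thm:infinite-rank}]\label{thm:A}
Let $G$ be a finitely generated group with a finite index subgroup of the form $H\rtimes\ZZ$,
where $H$ is a free group of any rank or a torsion-free hyperbolic group.
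\begin{enumerate}
\item An integral chain in $G$ has $\scl$ zero exactly when it is degenerate.
\item On nondegenerate integral chains, $\scl$ is bounded below by a positive number that depends only on $G$.
\end{enumerate}
\end{athm}

No condition is placed on the monodromy.
The theorem also applies to every finitely generated subgroup of a free-by-cyclic group.
The bound cannot be made to depend on $H$ alone (Example~\ref{eg:nonuniform}).

The proof combines three arguments.
\begin{itemize}
\item The counting quasimorphisms of Epstein--Fujiwara \cite{EF97,Fuj98} detect the loxodromic terms of a chain.
The estimate follows \cite{CF10,BBF16,CH20,KTT26}.
For trees, we show that acylindricity is needed only for a normal subgroup with cyclic quotient.
\item Quasimorphisms on point stabilizers extend to the whole group once they satisfy finitely many integral linear conditions.
\item By Dirichlet's approximation theorem, finitely many such conditions do not destroy a gap for chains.
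For this reason chains are needed even for the statement about elements.
\end{itemize}

In \S\ref{ss:gap} we define the \emph{gap property}, which implies both conclusions of Theorem~\ref{thm:A}.
The induction rests on the following combination theorem.

\begin{athm}[Theorems \ref{thm:relhyp} and \ref{thm:tree}]
A finitely generated group $G$ has the gap property in each of the following cases.
\begin{enumerate}
\item $G$ is hyperbolic relative to finitely many subgroups with the gap property.
\item $G$ is the fundamental group of a finite graph of groups whose vertex groups have the gap property
and whose edge groups are finitely generated and virtually abelian, and some normal subgroup with
cyclic quotient acts acylindrically on the Bass--Serre tree.
\end{enumerate}
\end{athm}

\subsubsection{Artin groups}

For Artin groups we work with the two-dimensional complexes of Charney--Davis \cite{CD95} and
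Martin--Przytycki \cite{MP22}.
We extend quasimorphisms from their vertex stabilizers by summing over the large angles along a geodesic
(Proposition~\ref{prop:ext-complex}).

\begin{athm}[Theorem \ref{thm:artin}]
Both conclusions of Theorem~\ref{thm:A} hold for every two-dimensional Artin group of hyperbolic type.
In particular, they hold for every Artin group of extra-large type.
\end{athm}

Our constants are not explicit.
Mapping tori of non-surjective endomorphisms and the remaining Artin groups are not treated here.

\subsection{Organization of the paper}

Section 2 fixes notation and states the results that we quote.
In Section 3, we introduce the gap property, treat loxodromic and elliptic terms in turn, and deduce the combination theorems.
In Section 4, we apply them to mapping tori and Artin groups, and give two examples.

\section{Preliminaries}

\subsection{Hyperbolic spaces}

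Let $(X,d)$ be a geodesic space whose triangles are $\delta$-slim.
A map $\alpha$ from an interval to $X$ is a \emph{$(\lambda,c)$-quasi-geodesic} if
\[
\lambda^{-1}|s-t|-c\le d(\alpha(s),\alpha(t))\le\lambda|s-t|+c
\]
for all $s,t$.
We use the Morse lemma \cite[Theorem III.H.1.7]{BH99} in the following standard forms.

\begin{lem}\label{lem:morse}
For each $c\ge0$ there is a number $L(c)\ge c$, depending only on $c$ and $\delta$, with the following properties.
\begin{enumerate}
\item Two $(2,c)$-quasi-geodesic segments whose corresponding endpoints are at distance at most $c$
are at Hausdorff distance at most $L(c)$.
\item Let $\alpha,\beta\colon\RR\to X$ be $(1,c)$-quasi-geodesics.
If $d(\alpha(0),\beta(0))\le c$ and $d(\alpha(a),\beta(b))\le c$ for some $a,b\ge0$, then
$d(\alpha(t),\beta(t))\le L(c)$ for $0\le t\le a$.
\item If $\alpha,\beta\colon\RR\to X$ are $(1,c)$-quasi-geodesics with the same ordered pair of endpoints in $\partial X$,
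then there is $t_0$ such that $d(\alpha(t),\beta(t+t_0))\le L(c)$ for all $t$.
\end{enumerate}
\end{lem}

For an isometry $g$, put $\tau(g)=\lim_n d(x,g^nx)/n$.
We call $g$ \emph{elliptic} if its orbits are bounded, and \emph{loxodromic} if $\tau(g)>0$.
A loxodromic isometry fixes exactly two points of $\partial X$, the repelling point $g^-$ and the attracting point $g^+$.

\begin{lem}\label{lem:axis}
There is $K=K(\delta)$ such that each loxodromic isometry $g$ has a $(1,K)$-quasi-geodesic
$\gamma_g\colon\RR\to X$ from $g^-$ to $g^+$ with
\[
d\bigl(g^n\gamma_g(t),\gamma_g(t+n\tau(g))\bigr)\le K\qquad(n\in\ZZ,\ t\in\RR).
\]
\end{lem}
\begin{proof}
Join $g^-$ to $g^+$ by a $(1,c)$-quasi-geodesic $\gamma_g$ with $c=c(\delta)$ \cite[Remark 2.16]{KB02}.
By Lemma~\ref{lem:morse}(iii), there are numbers $t_n$ with $d(g^n\gamma_g(t),\gamma_g(t+t_n))\le L(c)$ for all $t$.
Then $|t_{m+n}-t_m-t_n|\le3L(c)+c$.
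Hence $t_n$ is within $3L(c)+c$ of a linear function of $n$, whose slope must be $\tau(g)$.
\end{proof}

We call $\gamma_g$ an \emph{axis} of $g$.
A shift of the parameter gives another axis, and $u\gamma_g$ is an axis of $ugu^{-1}$.

\subsection{Chains and quasimorphisms}

We refer to \cite[Chapter 2]{Cal09} for the facts in this subsection.
A function $q\colon G\to\RR$ is a \emph{quasimorphism} if its \emph{defect}
$D(q)=\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite.
It is \emph{homogeneous} if $q(g^n)=nq(g)$ for all $g$ and all $n\in\ZZ$.
The \emph{homogenization} $g\mapsto\lim_n q(g^n)/n$ of a quasimorphism $q$ has defect at most $2D(q)$.
Let $Q(G)$ be the space of homogeneous quasimorphisms, including homomorphisms.
Its elements are class functions, and they restrict to homomorphisms on virtually abelian subgroups.

Let $\C(G)$ be the quotient of the real vector space with basis $G$ by the degenerate chains.
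We write $[g]$ for the class of $g$, and $\Lambda(G)\subset\C(G)$ for the subgroup generated by these classes.
Note that $[g^n]=n[g]$, so that elements of finite order have class zero.
Each $q\in Q(G)$ vanishes on the chains \eqref{eq:relations} and so defines a linear form on $\C(G)$.

\begin{thm}[{Generalized Bavard duality, \cite[Theorem 2.79]{Cal09}}]\label{thm:bavard}
If a chain $c$ vanishes in $H_1(G;\RR)$, then
\[
2\scl(c)=\sup\{q(c)\mid q\in Q(G),\ D(q)\le1\}.
\]
\end{thm}

The equality also holds for all other chains, since both sides are then infinite.

We will construct quasimorphisms as follows.
A \emph{quasi-cocycle} on a $G$-set $Y$ is a $G$-invariant antisymmetric function $B\colon Y\times Y\to\RR$
whose \emph{coboundary} $B(x,y)+B(y,z)+B(z,x)$ is bounded in absolute value, say by $C$.
Then
\begin{equation}\label{eq:qB}
q_B(g)=\lim_{n\to\infty}\frac{B(y,g^ny)}{n}
\end{equation}
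does not depend on $y\in Y$, and $q_B$ is an element of $Q(G)$ of defect at most $2C$.

\subsection{Acylindrical actions}

An isometric action on $X$ is \emph{acylindrical} if for each $r$ there are $R$ and $P$ such that,
whenever $d(x,y)\ge R$, at most $P$ elements move both $x$ and $y$ by at most $r$.
An action on a simplicial tree is acylindrical if all sufficiently long segments have trivial stabilizer.
Indeed, an element that moves two distant points $x,y$ by at most $r$ shifts the middle part of $[x,y]$
by an integer in $[-r,r]$, and is determined by this integer.

\begin{thm}[{\cite[Lemma 2.2]{Bow08}, \cite[Proposition 6]{BF02}}]\label{thm:acyl}
Let $G$ act acylindrically on a hyperbolic space.
Then every element is elliptic or loxodromic, and $\tau$ has a positive lower bound on loxodromic elements.
For loxodromic $g$, the stabilizer of $\{g^-,g^+\}$ is virtually cyclic.
\end{thm}

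\begin{thm}\label{thm:osin}
Let $G$ be a finitely generated group that is hyperbolic relative to $H_1,\dots,H_m$.
\begin{enumerate}
\item The relative Cayley graph is hyperbolic, and $G$ acts on it acylindrically \cite[Proposition 5.2]{Osi16}.
An elliptic element has finite order or is conjugate into some $H_i$ \cite[Corollary 4.20]{Osi06}.
\item For any $q_i\in Q(H_i)$, there is $q\in Q(G)$ with $q|_{H_i}=q_i$ for all $i$ \cite[Theorem 4.2]{HO13}.
\end{enumerate}
\end{thm}

\subsection{Automorphisms of hyperbolic groups}\label{ss:aut}

Let $H$ be a torsion-free hyperbolic group and $\phi\in\Aut(H)$.
We write $G_\phi=H\rtimes_\phi\langle t\rangle$ for the mapping torus.
We say that $\phi$ is \emph{polynomially growing} if, for each $h\in H$, the length of the conjugacy class of
$\phi^n(h)$ is bounded by a polynomial in $n$.
This length differs from the stable word length by a bounded amount.
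Hence polynomial growth passes to the automorphism induced on a quasiconvex subgroup whose conjugacy class is periodic.

The next theorem is due to Dahmani--Krishna.
For free groups it goes back to Gautero--Lustig, Ghosh \cite{Gho23} and Dahmani--Li \cite{DL22}.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{DK23}}]\label{thm:DK}
The group $G_\phi$ is hyperbolic relative to finitely many subgroups, each of which is the mapping torus of a
polynomially growing automorphism of a quasiconvex subgroup of $H$.
\end{thm}

A \emph{splitting} of $H$ is an action on a simplicial tree $T$ without inversions and with finite quotient.
It is \emph{$\phi$-invariant} if the action extends to $G_\phi$.
After replacing $\phi$ by a power, we may and will assume that $G_\phi$ acts without inversions.
Since $T/H$ is finite, the stabilizer in $G_\phi$ of a vertex or an edge $x$ has the form $H_x\rtimes\ZZ$.

If $H=H_1*\dots*H_p*F_r$ is a Grushko decomposition, we call $p+r$ the \emph{Kurosh rank} of $H$.
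Proper free factors are quasiconvex and have smaller Kurosh rank.
The following consequence of train track theory is known.

\begin{prop}\label{prop:free-splitting}
Suppose that $H$ has Kurosh rank at least two and that $\phi$ is polynomially growing.
Then some power of $\phi$ has an invariant splitting with trivial edge groups whose vertex groups are proper free factors.
\end{prop}
\begin{proof}
Among the proper $\phi$-periodic free factor systems that carry $H_1,\dots,H_p$, choose a maximal one.
Replace $\phi$ by a power that preserves it.
Then $\phi$ is irreducible relative to this system.
It therefore has a train track representative on a metric tree $T$ with trivial edge groups whose
nontrivial vertex groups form the system (\cite{BH92} and \cite[\S8]{FM15}).
Let $\lambda\ge1$ be its stretch factor.
A legal loop gives an element $h$ such that the translation length of $\phi^n(h)$ on $T$ is a positive multiple of $\lambda^n$.
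Polynomial growth forces $\lambda=1$.
In this case the train track map is an isometry, and $T$ is invariant.
\end{proof}

For one-ended groups we use the canonical JSJ splitting.

\begin{thm}[{\cite{Bow98,Sel97,Lev05}; see also \cite[\S2]{DK23}}]\label{thm:JSJ}
Suppose that $H$ is one-ended and is not a closed surface group.
Then $H$ has an acylindrical splitting with cyclic edge groups, possibly a single vertex, that is invariant under every automorphism $\phi$.
Each vertex group is either free of finite rank, or a noncyclic hyperbolic group on which a positive power of $\phi$
agrees with conjugation by an element of $H$.
\end{thm}

\subsection{Artin groups and Deligne complexes}

Let $S$ be a nonempty finite set, and let $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for distinct $s,t\in S$.
The \emph{Artin group} $A$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ between words of length $m_{st}$
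whenever $m_{st}<\infty$.
It is \emph{two-dimensional} if $1/m_{rs}+1/m_{st}+1/m_{tr}\le1$ for all distinct $r,s,t$, and
\emph{of hyperbolic type} if the associated Coxeter group is hyperbolic.
Both conditions hold if $A$ is of \emph{extra-large type}, that is, if all $m_{st}\ge4$.

By a \emph{$G$-complex} we mean a piecewise hyperbolic $\mathrm{CAT}(-1)$ simplicial complex of dimension one or two
on which $G$ acts cocompactly by simplicial isometries, in such a way that the stabilizer of each simplex fixes it pointwise.
Such a complex is complete, so every elliptic element fixes a vertex.

\begin{thm}[{\cite[Theorem A and \S\S2--4]{MP22}}]\label{thm:MP}
Let $A$ be a two-dimensional Artin group of hyperbolic type.
The modified Deligne complex $\Phi$ and the coned-off Deligne complex $\Phi^*\supset\Phi$ are $A$-complexes with the following properties.
\begin{enumerate}
\item The action on $\Phi^*$ is acylindrical, and each edge of $\Phi^*$ has an endpoint in $\Phi$.
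\item Each vertex stabilizer is trivial or virtually $F\times\ZZ$, with $F$ free of finite rank.
\item Edge stabilizers in $\Phi^*$ are free abelian of rank at most two.
Those in $\Phi$ are trivial or conjugate to $\langle s\rangle$ for some $s\in S$.
\end{enumerate}
\end{thm}

\section{Gap theorems for chains}

In this section, $G$ is a group with a finite generating set $S$.

\subsection{The gap property}\label{ss:gap}

For $q\in Q(G)$ and $c\in\C(G)$, put
\[
\|q\|=\max\Bigl\{D(q),\ \max_{s\in S}|q(s)|\Bigr\},\qquad
\|c\|=\sup\{q(c)\mid \|q\|\le1\}.
\]
We have $|q(g)|\le2|g|_S\|q\|$, where $|g|_S$ is the word length.
It follows that $Q(G)$ is a Banach space and that $\|c\|$ is a finite seminorm.
It also follows that a change of $S$ gives equivalent norms, and that pulling back quasimorphisms along a homomorphism
of finitely generated groups is a bounded operator.

\begin{dfn}
A finitely generated group $G$ has the \emph{gap property} if there is $\eps>0$ such that
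$\|c\|\ge\eps$ for every nonzero $c\in\Lambda(G)$.
\end{dfn}

By Theorem~\ref{thm:bavard}, degenerate chains have $\scl$ zero, and $2\scl(c)\ge\|c\|$ for every chain $c$.
Thus the gap property implies both conclusions of Theorem~\ref{thm:A}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If a finite index subgroup of $G$ has the gap property, then so does $G$.
\item If $G$ has the gap property, then so does $G\times\ZZ$.
\end{enumerate}
In particular, finitely generated virtually abelian groups have the gap property.
\end{lem}
\begin{proof}
(i). Let $G_0x_1,\dots,G_0x_n$ be the cosets of the subgroup $G_0$, and write $x_jg=a_j(g)x_{j\cdot g}$ with $a_j(g)\in G_0$.
For each cycle of the permutation $j\mapsto j\cdot g$, choose an index $j$ in it, and let $m_j$ be its length.
Let $\tr(g)$ be the sum over the cycles of the elements $x_jg^{m_j}x_j^{-1}\in G_0$, and extend $\tr$ linearly.

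For $q\in Q(G_0)$, the function $g\mapsto\sum_{j=1}^nq(a_j(g))$ has defect at most $nD(q)$, and its homogenization is $q\circ\tr$.
Hence $q\mapsto q\circ\tr$ is a bounded operator $Q(G_0)\to Q(G)$.
So there is $C$ with $\|\tr(c)\|\le C\|c\|$ for all chains $c$, where the left side is measured in $G_0$.
In $\C(G)$ we have $\tr(c)=nc$.
If $c$ is integral and nondegenerate, then $\tr(c)$ is therefore integral and nondegenerate in $G_0$, and the claim follows.

(ii). An element of $\Lambda(G\times\langle z\rangle)$ has the form $c+n[z]$ with $c\in\Lambda(G)$ and $n\in\ZZ$.
If $n\ne0$, use the projection to $\ZZ$.
If $n=0$, pull back quasimorphisms from $G$.
\end{proof}

\subsection{Uniform estimate for loxodromic terms}

\begin{dfn}
An isometric action of $G$ on a hyperbolic space $X$ is \emph{admissible} if either
\begin{itemize}
\item[(a)] it is acylindrical, or
\item[(b)] $X$ is a simplicial tree without inversions, and a normal subgroup $N$ with $G/N$ cyclic acts acylindrically.
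\end{itemize}
\end{dfn}

We fix an admissible action, and put $N=G$ in case (a).
In both cases $N$ contains all commutators, every element is elliptic or loxodromic,
and there is $\tau_0>0$ with $\tau(g)\ge\tau_0$ for all loxodromic $g$.
This subsection proves the following.

\begin{thm}\label{thm:lox}
There is $\eps>0$ such that, for each $c\in\Lambda(G)$, either $\|c\|\ge\eps$ or
$2c$ is an integer combination of classes of elliptic elements.
\end{thm}

We first bring the chain into a normal form.
Call a loxodromic element $g$ \emph{irreversible} if no element of $G$ exchanges $g^-$ and $g^+$.

\begin{lem}\label{lem:normal-form}
For each $c\in\Lambda(G)$, we can write $2c=\sum_{i=1}^kn_i[g_i]+c_0$ with $k\ge0$ so that
\begin{itemize}
\item $c_0$ is an integer combination of classes of elliptic elements,
\item each $n_i$ is a nonzero integer and each $g_i$ is irreversible, and
\item the unordered pairs $\{g_i^-,g_i^+\}$ lie in distinct $G$-orbits.
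\end{itemize}
\end{lem}
\begin{proof}
Let $g$ be loxodromic, and let $E$ be the subgroup fixing both $g^-$ and $g^+$.
We claim that $E$ is finitely generated with finite commutator subgroup, and that the signed translation length
$\beta\colon E\to\RR$ is a homomorphism with cyclic image.

In case (a), $E$ is virtually cyclic and no element of $E$ conjugates a nonzero power of $g$ to its inverse.
So $E$ maps onto $\ZZ$ with finite kernel.
Each $h\in E$ satisfies $h^a=g^b$ for some integers $a>0$ and $b$, and then $\beta(h)=b\tau(g)/a$.
Thus $\beta$ is a multiple of the map to $\ZZ$.
In case (b), $\beta$ is the integer translation along the line from $g^-$ to $g^+$.
The group $N\cap\ker\beta$ fixes this line, so it is finite.
Thus $E\to\ZZ\times G/N$ has finite kernel.
This proves the claim.

The center of $E$ consequently has some finite index $n$, and the transfer $x\mapsto x^n$ is a homomorphism from $E$ to its center.
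Hence $n[xy]=[x^ny^n]=n[x]+n[y]$, and $x\mapsto[x]$ is additive on $E$.
Choose $g_0\in E$ such that $\beta(g_0)$ generates $\beta(E)$.
The class of any element of $E$ is then $m[g_0]+[e]$, with $m\in\ZZ$ and $e$ elliptic.
If some $u\in G$ exchanges $g^-$ and $g^+$, then $ug_0u^{-1}\in E$ and $\beta(ug_0u^{-1})=-\beta(g_0)$.
In that case $2[g_0]=[g_0ug_0u^{-1}]$ is the class of an elliptic element.

Now conjugate the loxodromic terms of $c$ so that any two of their endpoint pairs are equal or lie in distinct orbits.
Applying the above to each pair gives the result.
\end{proof}

The next lemma says that a long overlap of axes continues forever.
Only commutators are counted in its proof, which is why acylindricity of $N$ suffices.

\begin{lem}\label{lem:overlap}
For each $r\ge0$ there is $M_0(r)$ with the following property.
Let $g,h$ be loxodromic with $\tau(h)\le\tau(g)$, and suppose that they have axes with
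$d(\gamma_g(t),\gamma_h(t))\le r$ for $0\le t\le M_0(r)\tau(g)$.
Then $(h^-,h^+)=(g^-,g^+)$.
\end{lem}
\begin{proof}
Let $R$ and $P$ be the constants of acylindricity of $N$ for the distance $4K+4r$.
Choose $M_0$ with
\[
(M_0-2P-2)\tau_0\ge R+K,\qquad M_0\tau_0>r+L(K)+K.
\]
Put $\tau=\tau(g)$ and $I=[0,M_0\tau]$.
If $s$ and $s\pm\tau(h)$ lie in $I$, then $h^{\pm1}\gamma_g(s)$ is within $K+2r$ of $\gamma_g(s\pm\tau(h))$.
Also, $g^{\pm i}\gamma_g(s)$ is within $K$ of $\gamma_g(s\pm i\tau)$.
Hence, for $0\le i\le P$, the element $h^{-1}g^{-i}hg^i\in N$ moves each of the points
$\gamma_g((P+1)\tau)$ and $\gamma_g((M_0-P-1)\tau)$ by at most $4K+4r$.
These points are at distance at least $R$, so two of the $P+1$ elements coincide.
Thus $h$ commutes with a nonzero power of $g$, and $\{h^-,h^+\}=\{g^-,g^+\}$.

Suppose that $h^+=g^-$.
By Lemma~\ref{lem:morse}(iii), there is $a$ with $d(\gamma_h(t),\gamma_g(a-t))\le L(K)$ for all $t$.
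Then $|2t-a|\le r+L(K)+K$ for all $t\in I$, which contradicts the choice of $M_0$.
\end{proof}

We now use the quasimorphisms of \cite{EF97,Fuj98}.
The exclusion of reversed copies is the argument of Calegari--Fujiwara \cite{CF10}.
Its version for quasi-geodesic axes, and the bound by the translation length, are in Kikuta--Takada--Takatsu \cite[\S3]{KTT26}.
We give the full proof, since we need it under a weaker hypothesis and for several elements at once.

\begin{prop}\label{prop:counting}
There are $D,M>0$ such that each irreversible loxodromic element $g$ has a quasimorphism $q\in Q(G)$ with the following properties.
\begin{enumerate}
\item $D(q)\le D$, and $|q(h)|\le\tau(h)$ for all $h\in G$.
\item $q(g)\ge1/M$.
\item $q(h)=0$ if $h$ is loxodromic, $\tau(h)\le\tau(g)$, and $\{h^-,h^+\}$ is not in the orbit of $\{g^-,g^+\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $W=2K+1$, $L_1=L(2W+1)$, $L_2=L(L_1)$ and $r=L(L_1+K)$.
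These numbers depend only on $\delta$.
Choose an integer $M\ge M_0(r)$ with
\begin{equation}\label{eq:M}
M\tau_0-2K>2(L_1+L_2)+4W+2.
\end{equation}
Let $o=\gamma_g(0)$.
An ordered pair of points is \emph{marked} if it equals $(uo,ug^Mo)$ for some $u\in G$.
The distance between the points of a marked pair is within $2K$ of $M\tau(g)$, and so is at least $2W$.

A \emph{route} from $x$ to $y$ is a finite sequence $x=x_0,\dots,x_n=y$.
Its \emph{cost} is $\sum_i d(x_{i-1},x_i)$ minus $W$ times the number of marked steps $(x_{i-1},x_i)$.
Let $\rho(x,y)$ be the infimum of the costs.
Then $\rho$ is $G$-invariant, satisfies the triangle inequality, and $d/2\le\rho\le d$.
A route is \emph{tight} if its cost is at most $\rho(x,y)+1$.
We regard a route as a path by joining consecutive points by geodesics.

Consider a subpath of a tight route, of length $l$ and with endpoints $a,b$.
It contains at most $l/(2W)$ marked steps, and at most two others are cut by $a$ or $b$.
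Replacing it by the step $(a,b)$ lowers the cost by at least $l-d(a,b)-l/2-2W$.
Therefore
\begin{equation}\label{eq:tight}
l\le2d(a,b)+4W+2,
\end{equation}
and tight routes are $(2,2W+1)$-quasi-geodesics.

A point $m$ within $\delta$ of a geodesic $[x,y]$ is thus within $L_1+\delta$ of a tight route from $x$ to $y$.
Cutting the route there gives
\[
0\le\rho(x,m)+\rho(m,y)-\rho(x,y)\le C:=1+W+2(L_1+\delta).
\]
Put $B(x,y)=\rho(y,x)-\rho(x,y)$.
Then $|B(x,y)-B(x,m)-B(m,y)|\le C$.
Every triangle has a point within $\delta$ of all three sides, so the coboundary of $B$ is bounded by $3C$.
Let $q=q_B$ be as in \eqref{eq:qB}.
Then $D(q)\le6C$ and
\[
q(h)=\ell(h^{-1})-\ell(h),\qquad\text{where}\quad \ell(h)=\lim_{n\to\infty}\frac{\rho(x,h^nx)}{n}\in[0,\tau(h)].
\]
This proves (i).
The route through the points $g^{iM}o$ shows that
\begin{equation}\label{eq:gain}
\ell(g)\le\frac{M\tau(g)+2K-W}{M}=\tau(g)-\frac1M.
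\end{equation}

We claim that if $\ell(h)<\tau(h)\le\tau(g)$, then the ordered pair $(h^-,h^+)$ is in the orbit of $(g^-,g^+)$.
Indeed, for large $T$, a tight route $\sigma$ from $\gamma_h(0)$ to $\gamma_h(T)$ costs less than the distance between these points.
So it has a marked step $(p,p')=(uo,ug^Mo)$.
Choose $s,s'\in[0,T]$ such that $\gamma_h(s)$ and $\gamma_h(s')$ are within $L_1$ of $p$ and $p'$, respectively.

Suppose that $s'\le s$.
By Lemma~\ref{lem:morse}(i), applied to $\gamma_h|_{[0,s]}$ and the part of $\sigma$ before $p$,
this part has a point $a$ within $L_2$ of $\gamma_h(s')$.
Then $d(a,p')\le L_1+L_2$, whereas the subpath from $a$ to $p'$ has length at least $M\tau_0-2K$.
This contradicts \eqref{eq:M} and \eqref{eq:tight}.

Hence $s'>s$, and Lemma~\ref{lem:morse}(ii) gives $d(u\gamma_g(t),\gamma_h(s+t))\le r$ for $0\le t\le M\tau(g)$.
The claim follows from Lemma~\ref{lem:overlap} for $ugu^{-1}$ and $h$.

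Since $g$ is irreversible, the claim gives $\ell(g^{-1})=\tau(g)$, and (ii) follows from \eqref{eq:gain}.
For $h$ as in (iii), it gives $\ell(h)=\ell(h^{-1})=\tau(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lox}]
Write $2c$ as in Lemma~\ref{lem:normal-form}, and suppose that $k\ge1$.
As in \cite{BBF16,CH20}, we select the longest term.
Number the terms so that $\tau(g_1)$ is maximal, and let $q$ be given by Proposition~\ref{prop:counting} for $g_1$.
It vanishes on elliptic elements and on $g_2,\dots,g_k$.
Hence $|q(2c)|\ge1/M$.
On the other hand, $\|q\|\le\max\{D,\max_{s\in S}\tau(s)\}$, and this bound does not depend on $c$.
\end{proof}

For the action of a hyperbolic group on its Cayley graph, elliptic elements have finite order.
We thus recover the result of \cite{CH20} in the form that we need.

\begin{cor}\label{cor:hyperbolic}
Hyperbolic groups have the gap property. \qed
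\end{cor}

\subsection{Uniform estimate for elliptic terms}

Let $H_1,\dots,H_m$ be subgroups of $G$ with the gap property.
Put $V=\bigoplus_i\C(H_i)$ and $\Lambda=\bigoplus_i\Lambda(H_i)$, and let $\iota\colon V\to\C(G)$ be the natural map.
A tuple $(q_i)\in\bigoplus_iQ(H_i)$ defines a linear form on $V$.
We say that it \emph{extends} if some $q\in Q(G)$ restricts to $q_i$ on $H_i$ for every $i$.

\begin{prop}\label{prop:elliptic}
Let $\mathcal R\subset\Lambda$ be a finite set, and suppose that every tuple vanishing on $\mathcal R$ extends.
Then there are $\eps>0$ and an integer $\nu\ge1$ such that each $c\in\Lambda$ satisfies
$\|\iota(c)\|\ge\eps$ or $\nu c\in\ZZ\mathcal R$.
\end{prop}
\begin{proof}
Give $V$ the sum of the seminorms, and choose $\eps_0>0$ such that the nonzero elements of $\Lambda$ have seminorm at least $\eps_0$.
Write $\mathcal R=\{r_1,\dots,r_k\}$.
Choose an integer $p\ge1$ with $\sum_j\|r_j\|\le p\eps_0/2$, and put $\eps_1=\eps_0/(2p^k)$ and $\nu=(p^k)!$.

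Suppose that $\|c-\sum_jt_jr_j\|<\eps_1$ for some real numbers $t_j$.
By Dirichlet's theorem, there are integers $1\le n\le p^k$ and $n_j$ with $|nt_j-n_j|\le1/p$ for all $j$.
The element $nc-\sum_jn_jr_j$ of $\Lambda$ then has seminorm less than $\eps_0$, so it is zero.
Thus $\nu c\in\ZZ\mathcal R$.

Otherwise, the Hahn--Banach theorem gives a linear form $f$ on $V$ with $|f|\le\|\cdot\|$, $f(\mathcal R)=0$ and $f(c)\ge\eps_1$.
For $g\in H_i$, put $q_i(g)=f([g])$.
The chains $[gh]-[g]-[h]$ and the classes of the generators of $H_i$ have seminorm at most one.
Hence $q_i\in Q(H_i)$ and $\|q_i\|\le1$.

The tuples vanishing on $\mathcal R$ form a closed subspace of $\bigoplus_iQ(H_i)$.
Its preimage under restriction is closed in $Q(G)$ and maps onto it.
By the open mapping theorem, there is $C>0$, independent of $c$, such that $(q_i)$ has an extension $q$ with $\|q\|\le C$.
Therefore $\|\iota(c)\|\ge\eps_1/C$.
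\end{proof}

\subsection{Extension of quasimorphisms}

Let $G$ act on a simplicial complex.
An \emph{equivariant family} assigns $q_v\in Q(G_v)$ to each vertex $v$, so that $q_{gv}(ghg^{-1})=q_v(h)$.
Since homogeneous quasimorphisms are class functions, such a family amounts to an arbitrary choice of $q_v$ for one vertex in each orbit.
It \emph{extends} if some $q\in Q(G)$ restricts to every $q_v$.

The first proposition is essentially known.
It is dual to the formula of Chen--Heuer \cite{CH19} for the $\scl$ of elliptic chains; see also \cite{BBFIPP}.
We include a proof, and reuse its first step afterwards.

\begin{prop}\label{prop:ext-tree}
Let $G$ act on a tree without inversions, with finite quotient and virtually abelian edge stabilizers.
An equivariant family extends if $q_v$ and $q_w$ agree on $G_e$ for each edge $e$ with endpoints $v,w$.
\end{prop}
\begin{proof}
The common restriction $q_e$ is a homomorphism on $G_e$.
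For one edge $e$ in each orbit, take the quotient of $G\times\RR$ by the relations $(ga,r)\sim(g,r+q_e(a))$ for $a\in G_e$.
Let $\LL$ be the disjoint union of these quotients.
It has commuting actions of $G$ and $\RR$, and a $G$-equivariant map to the set of edges.
The group $\RR$ acts simply transitively on each fiber $\LL_e$, and $a\in G_e$ acts on $\LL_e$ by adding $q_e(a)$.

Fix a vertex $v$, and let $\LL_v$ be the union of the fibers over the edges at $v$.
In each $G_v$-orbit of such edges, choose an edge $e$, a point $\xi_0\in\LL_e$, and representatives $g_j$ of $G_v/G_e$.
Define $f\colon\LL_v\to\RR$ by $f(g_j\xi_0+r)=q_v(g_j)+r$.
Writing $gg_j=g_ka$ with $a\in G_e$, we obtain
\begin{equation}\label{eq:f}
|f(g\xi)-f(\xi)-q_v(g)|\le2D(q_v)\qquad(g\in G_v).
\end{equation}
Put
\begin{equation}\label{eq:bv}
b_v(\xi,\eta)=\frac12\Bigl(\sup_{g\in G_v}\bigl(f(g\eta)-f(g\xi)\bigr)+\inf_{g\in G_v}\bigl(f(g\eta)-f(g\xi)\bigr)\Bigr).
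\end{equation}
This function is antisymmetric, $G_v$-invariant, and within $4D(q_v)$ of $f(\eta)-f(\xi)$.
It also satisfies $b_v(\xi,\eta+r)=b_v(\xi,\eta)+r$.
We make this construction for one vertex in each orbit and transport it by $G$.
The coboundaries of the functions $b_v$ are then uniformly bounded.

Let $\xi\in\LL_e$ and $\eta\in\LL_{e'}$.
If $e=e'$, put $B(\xi,\eta)=\eta-\xi$.
Otherwise, let $e=e_0,\dots,e_n=e'$ be the edges along the segment between the midpoints of $e$ and $e'$, and let $v_i=e_{i-1}\cap e_i$.
Choose $\xi_i\in\LL_{e_i}$ with $\xi_0=\xi$ and $\xi_n=\eta$, and put
\[
B(\xi,\eta)=\sum_{i=1}^nb_{v_i}(\xi_{i-1},\xi_i).
\]
The sum does not depend on the choices, and $B$ is antisymmetric and $G$-invariant.
Its coboundary vanishes if one of the three midpoints lies between the other two.
In the remaining case, it is a value of the coboundary of $b_v$, where $v$ is the center of the tripod.
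So $B$ is a quasi-cocycle.
For $g\in G_v$ and $\xi\in\LL_v$, we have $B(\xi,g^n\xi)=b_v(\xi,g^n\xi)=nq_v(g)+O(1)$ by \eqref{eq:f}.
Hence $q_B$ is the required extension.
\end{proof}

In dimension two, the sides of a geodesic triangle may pass through many different vertices.
We therefore discard the vertices where the angle is small.
The idea is related to the separating cosets of Hull--Osin \cite{HO13}; see \cite{Tao25} for another extension theorem.

\begin{prop}\label{prop:ext-complex}
Let $X$ be a $G$-complex.
An equivariant family extends if each $q_v$ vanishes on the stabilizers of the edges at $v$.
\end{prop}
\begin{proof}
The link $\Lk(v)$ is a metric graph with finitely many $G_v$-orbits of cells.
Let $\angle_v$ be its path metric, which is infinite between different components.
For $x\ne v$, let $x_v\in\Lk(v)$ be the direction of $[v,x]$.
Local geodesics in $X$ are geodesics, so
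\begin{equation}\label{eq:angle}
\angle_v(x_v,y_v)\ge\pi\quad\Longrightarrow\quad v\in[x,y].
\end{equation}

In each $G_v$-orbit of open cells of $\Lk(v)$, choose a cell $\sigma$ and representatives $g_j$ of the left cosets of its stabilizer.
Define $f\colon\Lk(v)\to\RR$ to be $q_v(g_j)$ on $g_j\sigma$.
Since $q_v$ vanishes on the stabilizer of $\sigma$, the inequality \eqref{eq:f} holds.
Define $b_v$ by \eqref{eq:bv}.

There are finitely many orbits of pairs of cells that lie in a common closed edge.
So $b_v(\xi,\eta)$, and hence $f(\eta)-f(\xi)$, is bounded for $\xi,\eta$ in a common closed edge.
The edge lengths of $\Lk(v)$ have a positive lower bound, so $f(\eta)-f(\xi)$ is bounded for $\angle_v(\xi,\eta)<2\pi$.
Put
\[
b'_v(\xi,\eta)=
\begin{cases}
b_v(\xi,\eta)&\text{if }\angle_v(\xi,\eta)\ge2\pi,\\
0&\text{otherwise.}
\end{cases}
\]
Then $b'_v$ is antisymmetric, $G_v$-invariant, and at bounded distance from $f(\eta)-f(\xi)$.
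As before, we make these choices equivariantly.
The coboundaries of all the $b'_v$ then have a common bound $C$.

For points $x,y$ that are not vertices, put
\[
B(x,y)=\sum_vb'_v(x_v,y_v).
\]
By \eqref{eq:angle}, only the finitely many vertices on $[x,y]$ contribute.
Suppose that $v$ makes a nonzero contribution to the coboundary of $B$ at $(x,y,z)$.
After permuting the points, we have $\angle_v(x_v,y_v)\ge2\pi$.
By the triangle inequality, and after exchanging $x$ and $y$ if necessary, we also have $\angle_v(x_v,z_v)\ge\pi$.
So $v$ lies on the segment $[x,y]\cap[x,z]$.
Moreover $y_v\ne z_v$, since otherwise the contribution would vanish by antisymmetry.
Hence $v$ is the point where $[x,y]$ and $[x,z]$ separate.
A triangle has at most three such points, so the coboundary of $B$ is bounded by $3C$.

Finally, let $g\in G_v$, and take $x\ne v$ in a ball about $v$ that contains no other vertex.
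Balls are convex, so $B(x,g^nx)=b'_v(x_v,g^nx_v)=nq_v(g)+O(1)$.
Hence $q_B$ extends the family.
\end{proof}

\subsection{Combination theorems}

\begin{thm}\label{thm:relhyp}
If $G$ is hyperbolic relative to subgroups $H_1,\dots,H_m$ with the gap property, then $G$ has the gap property.
\end{thm}
\begin{proof}
Let $c\in\Lambda(G)$ be nonzero.
By Theorems~\ref{thm:lox} and \ref{thm:osin}(i), we may assume that $2c=\iota(c')$ for some $c'\in\bigoplus_i\Lambda(H_i)$.
By Theorem~\ref{thm:osin}(ii), Proposition~\ref{prop:elliptic} applies with $\mathcal R=\emptyset$.
Since $c'\ne0$, it bounds $\|2c\|$ from below.
\end{proof}

\begin{thm}\label{thm:tree}
Let $G$ act admissibly on a simplicial tree, without inversions and with finite quotient.
Suppose that the vertex stabilizers have the gap property, and that the edge stabilizers are finitely generated and virtually abelian.
Then $G$ has the gap property.
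\end{thm}
\begin{proof}
Let $v_1,\dots,v_m$ represent the orbits of vertices, and put $H_i=G_{v_i}$.
Choose one edge $e$ in each orbit, and write its endpoints as $gv_i$ and $hv_j$.
Let $\mathcal R\subset\Lambda$ consist of the differences $[g^{-1}ag]-[h^{-1}ah]$, where $a$ runs over a finite generating set of $G_e$
and the two terms are taken in $\Lambda(H_i)$ and $\Lambda(H_j)$, respectively.
Then $\iota(\mathcal R)=0$.
Homogeneous quasimorphisms on $G_e$ are homomorphisms, so every tuple vanishing on $\mathcal R$ extends by Proposition~\ref{prop:ext-tree}.

Let $c\in\Lambda(G)$ be nonzero.
By Theorem~\ref{thm:lox}, we may assume that $2c=\iota(c')$ with $c'\in\Lambda$.
If $\nu c'\in\ZZ\mathcal R$, then $2\nu c=0$ in the vector space $\C(G)$, which is false.
So Proposition~\ref{prop:elliptic} bounds $\|2c\|$ from below.
\end{proof}

For complexes, the same argument reduces vertex stabilizers to edge stabilizers.

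\begin{prop}\label{prop:complex}
Let $X$ be a $G$-complex whose vertex stabilizers have the gap property and whose edge stabilizers are finitely generated and abelian.
Then there are $\eps>0$ and an integer $\nu\ge1$ with the following property.
If $c$ is an integer combination of classes of elements that fix a vertex, then either $\|c\|\ge\eps$, or
$\nu c$ is an integer combination of classes of elements that fix an edge.
\end{prop}
\begin{proof}
Let $H_i=G_{v_i}$ as above.
For each $i$ and each $H_i$-orbit of edges at $v_i$, choose a finite generating set of the stabilizer of one edge in the orbit.
Let $\mathcal R$ consist of the classes of these generators in $\Lambda(H_i)$.
Now apply Propositions~\ref{prop:ext-complex} and \ref{prop:elliptic}.
\end{proof}

\section{Mapping tori and Artin groups}

\subsection{Mapping tori of hyperbolic groups}

\begin{thm}\label{thm:torus}
Let $H$ be a torsion-free hyperbolic group and $\phi\in\Aut(H)$.
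Then $G_\phi$ has the gap property.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:basic}(i), we may replace $\phi$ by a power at any stage.
Suppose that $H$ has a $\phi$-invariant acylindrical splitting with trivial or cyclic edge groups.
Then the action of $G_\phi$ is admissible with $N=H$, and its edge stabilizers $H_e\rtimes\ZZ$ are virtually abelian.
By Theorem~\ref{thm:tree},
\begin{equation}\label{eq:step}
\text{$G_\phi$ has the gap property if every vertex stabilizer $H_v\rtimes\ZZ$ does.}
\end{equation}

\emph{Step 1: $H$ is free.}
Suppose first that $\phi$ is polynomially growing, and argue by induction on the rank.
In rank at most one, $G_\phi$ is virtually abelian.
In higher rank, Proposition~\ref{prop:free-splitting} gives an invariant splitting with trivial edge groups.
Its vertex groups have smaller rank, and their induced automorphisms are polynomially growing.
So \eqref{eq:step} applies.
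The case of arbitrary $\phi$ follows from Theorems~\ref{thm:DK} and \ref{thm:relhyp},
because quasiconvex subgroups of $H$ are free of finite rank.

\emph{Step 2: $H$ is one-ended and $\phi$ is polynomially growing.}
Suppose that $H$ is a closed surface group.
Passing to a characteristic subgroup of index at most two, we may assume that the surface is orientable.
The mapping class of $\phi^2$ is not pseudo-Anosov, so some power of it preserves an essential simple closed curve.
The dual splitting is acylindrical and has free vertex groups.
We conclude by Step 1 and \eqref{eq:step}.

Otherwise, take the splitting of Theorem~\ref{thm:JSJ}.
If $H_v$ is free, then $H_v\rtimes\ZZ$ has the gap property by Step 1.
If not, some element $z=h^{-1}t^k$ with $h\in H$ and $k>0$ centralizes $H_v$.
As $H_v$ is not cyclic, $v$ is its only fixed vertex, and so $z$ fixes $v$.
The stabilizer of $v$ therefore contains $H_v\times\langle z\rangle$ with finite index.
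It has the gap property by Corollary~\ref{cor:hyperbolic} and Lemma~\ref{lem:basic}, and again \eqref{eq:step} applies.

\emph{Step 3: the general case.}
For polynomially growing $\phi$, we use induction on the Kurosh rank.
Steps 1 and 2 cover rank at most one, and the inductive step follows from Proposition~\ref{prop:free-splitting} and \eqref{eq:step}.
Quasiconvex subgroups of $H$ are torsion-free and hyperbolic.
Hence Theorems~\ref{thm:DK} and \ref{thm:relhyp} give the result for every $\phi$.
\end{proof}

\subsection{Free kernels of infinite rank}

We use the following theorem of Linton \cite[Theorem 1.1]{Lin25}.
A finitely generated non-free subgroup of the mapping torus of an injective endomorphism of a free group, of any rank,
is hyperbolic relative to finitely many subgroups.
Each of these is isomorphic to the mapping torus of an injective endomorphism of a free group of finite rank.

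\begin{thm}\label{thm:infinite-rank}
Let $F$ be a free group, and suppose that $G=F\rtimes\ZZ$ is finitely generated.
Then $G$ has the gap property.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:hyperbolic}, we may assume that $G$ is not free.
By Theorem~\ref{thm:relhyp}, it suffices to treat each peripheral subgroup $P$ in Linton's theorem.
If $P\subset F$, then $P$ is free of finite rank.
Otherwise $P=F_0\rtimes\ZZ$, where $F_0=P\cap F$ is free.

The group $P$ is the fundamental group of a finite aspherical complex of dimension at most two and Euler characteristic zero.
The rational homology groups of the infinite cyclic cover corresponding to $F_0$ are finitely generated $\QQ[t^{\pm1}]$-modules,
and the alternating sum of their ranks is zero.
Now $H_0(F_0;\QQ)$ is a torsion module and $H_2(F_0;\QQ)=0$.
So $H_1(F_0;\QQ)$ is a torsion module, and has finite dimension over $\QQ$.
Hence $F_0$ has finite rank, and Theorem~\ref{thm:torus} applies to $P$.
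\end{proof}

Theorem~\ref{thm:A} follows from Theorems~\ref{thm:torus} and \ref{thm:infinite-rank} and Lemma~\ref{lem:basic}(i).

\subsection{Artin groups}

\begin{thm}\label{thm:artin}
Every two-dimensional Artin group $A$ of hyperbolic type has the gap property.
\end{thm}
\begin{proof}
We use Theorem~\ref{thm:MP}.
The vertex stabilizers of $\Phi^*$ have the gap property by Corollary~\ref{cor:hyperbolic} and Lemma~\ref{lem:basic}.
So Proposition~\ref{prop:complex} applies to $\Phi^*$ and to $\Phi$.
Let $\nu^*$ and $\nu$ be the resulting integers.

Let $c\in\Lambda(A)$ be nonzero.
Suppose that $\|c\|$ is less than $\eps/(2\nu^*)$, where $\eps$ is the smallest of the constants given by
Theorem~\ref{thm:lox} for $\Phi^*$ and by Proposition~\ref{prop:complex} for $\Phi^*$ and $\Phi$.
Then $2c$ is an integer combination of classes of elements that fix a vertex of $\Phi^*$.
Hence $2\nu^*c$ is an integer combination of classes of elements that fix an edge of $\Phi^*$, and therefore a vertex of $\Phi$.
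Applying Proposition~\ref{prop:complex} to $\Phi$, we obtain
\[
2\nu\nu^*c=\sum_{s\in S}n_s[s]\qquad(n_s\in\ZZ).
\]

Consider the equivalence relation on $S$ generated by the pairs $s,t$ with $m_{st}$ odd.
Equivalent generators are conjugate.
Since $c\ne0$, the sum of the $n_s$ over some equivalence class is nonzero.
The indicator function of this class defines a homomorphism $A\to\ZZ$ of norm one.
Thus $\|c\|\ge1/(2\nu\nu^*)$.
In every case $\|c\|$ has a positive lower bound independent of $c$.
\end{proof}

\subsection{Examples}

The first example shows that degeneracy cannot be replaced by achirality in Theorem~\ref{thm:A}(i).
The second shows that the bound in Theorem~\ref{thm:A}(ii) depends on the monodromy.
In both, $tht^{-1}=\phi(h)$ for $h\in H$.

\begin{eg}\label{eg:chiral}
Let $H$ be free on $a,b$, and let $\phi(a)=a$ and $\phi(b)=ba$.
In $G_\phi$, the elements $a$ and $t$ commute and $b^{-1}tb=at$.
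Hence $[t]=[a]+[t]$, so $a$ is degenerate and $\scl(a)=0$.
On the other hand, abelianizing $H$ maps $G_\phi$ onto the integral Heisenberg group, and sends $a$ to a central element of infinite order.
So $a$ is not achiral.
\end{eg}

\begin{eg}\label{eg:nonuniform}
Let $H$ be free on $a,x,b$, and put $u=axa^{-1}x^{-1}$.
For $n\ge1$, let $\phi$ fix $a$ and $x$, and let $\phi(b)=uba^n$.
Then $G_\phi$ is the HNN extension of $\langle a,x\rangle\times\langle t\rangle$ with the relation
\[
b^{-1}(u^{-1}t)b=a^nt.
\]
Thus $n[a]=-[u]$, and $\scl(a)=\scl(u)/n\le1/(2n)$.

Choose $q\in Q(\langle a,x\rangle)$ with $q(u)\ne0$.
After adding a homomorphism, we may assume that $q(a)=-q(u)/n$.
The pullback of $q$ to $\langle a,x\rangle\times\langle t\rangle$ takes the same value at $u^{-1}t$ and $a^nt$,
so it extends to $G_\phi$ by Proposition~\ref{prop:ext-tree}.
Therefore
\[
0<\scl(a)\le\frac1{2n}.
\]
\end{eg}

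\end{document}
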